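\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\Rot}{\mathcal{R}}

\begin{document}
\title{Collisions of Confined Monopoles:\\
Selection Rule and Unwinding Cross Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the collision of a 't Hooft-Polyakov monopole and anti-monopole at the ends of a collapsing string. In simulations with comparable string and monopole scales the two do not pass through each other, which has been attributed to entropy suppression. We prove that in a classical head-on collision passage is exactly forbidden, at all times and for all couplings, twists and energies. Without assuming any symmetry, we show that passage must still fail at some impact parameter. We then solve the first stage of an ultra-relativistic collision, with an error bound that is uniform in the Lorentz factor. The magnetic charges unwind if the impact parameter is below $2\rho_*|\cos(\gamma/2)|$ and pass through if it is above. Here $\gamma$ is the twist and $\rho_*$ is fixed by the static monopole profile. The resulting cross section does not decrease with energy, and in the Prasad-Sommerfield limit it is $\simeq 42\cos^2(\gamma/2)/m_W^2$. A later re-creation of the pair with its original polarity is not excluded.
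\end{abstract}
\maketitle

\section{Introduction}
When the $U(1)$ under which a monopole is charged is Higgsed, the magnetic flux is squeezed into a string that ends on an anti-monopole~\cite{LP,Vilenkin}. The string pulls the two together, and a long one brings them into collision with a very large Lorentz factor.

The outcome matters in cosmology. It affects how fast monopoles are removed in the Langacker-Pi scenario~\cite{LP}. It also affects whether segments of metastable strings oscillate for long enough to be a source of gravitational waves (GWs)~\cite{MV,LSS}.

In the point-like treatment of Martin and Vilenkin~\cite{MV}, the ends of a straight segment go through each other and stretch a string of the opposite polarity. Dvali, Valbuena-Berm\'udez and Zantedeschi~\cite{DVZ} simulated the head-on collision in an $SU(2)$ theory with comparable monopole and string widths, and found annihilation instead. They explained this qualitatively by the small entropy of a long string. Annihilation is also seen in simulations of unconfined pairs~\cite{Vachaspati} and of electroweak dumbbells~\cite{PV}.

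These findings are numerical and cover a limited range of parameters. For monopoles much smaller than the string width and non-zero impact parameter, Ref.~\cite{DVZ} anticipated a geometric cross section and left the problem open. More recently it has been argued that friction from thermal fluctuations of the string prevents oscillations~\cite{Chitose}. Hashemi Asl and Schmitz~\cite{AS} accordingly omit segments from their GW templates, while asking for studies beyond the simulated regime.

Our aim is to find what can be proved about the collision from the classical field equations. We obtain three results.

First, in a head-on collision the flux through a transverse plane can only be zero or equal to that of the initial string. A reversed string is therefore never formed, however small or energetic the monopoles are.

Second, the obstruction cannot be removed by spoiling the symmetry. If the monopoles are excited or surrounded by radiation, there is still an impact parameter at which they fail to pass.

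Third, at large Lorentz factor we determine exactly which impact parameters unwind the charges as the cores cross. This gives an energy-independent cross section in closed form. The result covers a time interval that is short, but does not shrink as the energy grows.

We build on several known ideas. Houston and O'Raifeartaigh~\cite{HO} found that the charges of static axially symmetric systems alternate along the axis, as seen also in monopole chains~\cite{KKS}. Our first result applies this mechanism to time evolution and to the confined flux. The topology behind the second is related to Taubes' non-contractible loop~\cite{Taubes}. The third uses the free passage of fast scalar solitons~\cite{GHLY,ALY}, whose Yang-Mills counterpart is the matching of colliding shock waves~\cite{KMW}. To our knowledge, the three statements above have not been obtained before.

We first fix the model and then derive the results in the order given. After that we comment on quarks and on the sphaleron, and conclude. The error estimate is proved in the Appendix.

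\section{Setup}
We use the theory of Ref.~\cite{DVZ}, with an $SU(2)$ triplet $\varphi$ and a doublet $\psi$,
\begin{align}
\mathcal L&=\tfrac12 (D_\mu\varphi)^2+|D_\mu\psi|^2-\tfrac14 W_{\mu\nu}^2-V,\label{eq:L}\\
V&=\tfrac{\lambda}{4}(\varphi^2-\eta^2)^2+\tfrac{\tilde\lambda}{2}(|\psi|^2-v^2)^2
+c\,\psi^\dagger\sigma\!\cdot\!\varphi\,\psi .\nonumber
\end{align}
Triplets are written as vectors, so that $D_\mu\varphi=\partial_\mu\varphi+gW_\mu\times\varphi$ and $D_\mu\psi=(\partial_\mu-\frac{ig}{2}\sigma\cdot W_\mu)\psi$. We take $c<0$. In the vacuum both scalars are non-zero and aligned,
\begin{equation}
\sigma\cdot\hat\varphi\,\psi=\psi,\qquad \hat\varphi=\varphi/|\varphi| .
\label{eq:align}
\end{equation}

For $\psi=0$ the monopole~\cite{tHP} is
\begin{equation}
\varphi^a=\eta\,h(r)\,\hat x^a,\qquad W_i^a=\frac{1-k(r)}{gr}\,\epsilon^{aij}\hat x^j ,
\label{eq:hedgehog}
\end{equation}
and its size is set by $m_W=g\eta$. We take as input the standard properties of the profiles~\cite{JT,FOR}: $0\le h<1$, $k$ decreases strictly from $1$ to $0$, and for $\lambda>0$ the functions $1-h$, $k$ and their derivatives decay exponentially. For $\lambda=0$ one has $h=\coth r-1/r$ and $k=r/\sinh r$, in units $m_W=1$~\cite{PS}.

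Let $(\rho,\phi,z)$ be cylindrical coordinates, with the monopole on the axis above the anti-monopole. The initial data of Ref.~\cite{DVZ} are built from
\begin{equation}
\psi\propto\begin{pmatrix}
\cos\frac\theta2\cos\frac{\bar\theta}2+e^{i\gamma}\sin\frac\theta2\sin\frac{\bar\theta}2\\[3pt]
e^{i\phi}\big(\sin\frac\theta2\cos\frac{\bar\theta}2-e^{-i\gamma}\cos\frac\theta2\sin\frac{\bar\theta}2\big)
\end{pmatrix},
\label{eq:ansatz}
\end{equation}
together with $\varphi\propto\psi^\dagger\sigma\psi$ and $W_\mu\propto\hat\varphi\times\partial_\mu\hat\varphi$. Here $\theta$ and $\bar\theta$ are the polar angles seen from the two centers, $\gamma$ is the twist, and the omitted profile factors do not depend on $\phi$.

The magnetic charge in a region is the degree of $\hat\varphi$ on its boundary~\cite{AFG}. For a horizontal plane on which $\varphi\neq0$, we denote by $Q(z,t)$ the total charge above it. Before the collision $Q=+1$ on a plane that cuts the string. Afterwards we speak of \emph{passage} if $Q=-1$, of \emph{unwinding} if $Q=0$, and of a \emph{bounce} if $Q=+1$.

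\section{Head-on collision}
\label{sec:headon}
Let $\Rot_\alpha$ be the rotation by $\alpha$ about the third axis $e_3$, in space or in isospace. We call a collision head-on if the initial data satisfy
\begin{equation}
\begin{split}
\varphi(\Rot_\alpha x)&=\Rot_\alpha\varphi(x),\qquad W_m(\Rot_\alpha x)=\Rot_\alpha W_m(x),\\
\psi(\Rot_\alpha x)&={\rm diag}(1,e^{i\alpha})\,\psi(x),
\end{split}
\label{eq:sym}
\end{equation}
for $m=t,\rho,\phi,z$. The data \eqref{eq:ansatz} have this property for every twist and separation, and keep it if the ends are boosted along the axis. The transformation combines a rotation, a constant gauge transformation and a global phase of $\psi$. It is a symmetry of \eqref{eq:L}, so by uniqueness of the evolution in the temporal gauge, Eq.~\eqref{eq:sym} holds at all times.

The selection rule is the following. \emph{Consider a smooth head-on solution that approaches the vacuum at spatial infinity, with $\hat\varphi\to e_3$ at both ends of the axis as in \eqref{eq:ansatz}. At every time, and on every horizontal plane free of zeros of $\varphi$, the charge $Q$ and the magnetic flux $\mathcal F$ through the plane obey}
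\begin{equation}
Q\in\{0,1\},\qquad \mathcal F=\frac{4\pi}{g}\,Q .
\label{eq:rule}
\end{equation}
\emph{In particular, passage never occurs.} Approaching the vacuum includes $D_\phi\varphi\to0$ and $D_\phi\psi\to0$ as $\rho\to\infty$, as usual for flux quantization.

To prove this, note that on the axis Eq.~\eqref{eq:sym} forces $\varphi$ to be parallel to $e_3$. Wherever it is non-zero we can write $\hat\varphi=\epsilon(z,t)\,e_3$ with $\epsilon=\pm1$. Off the axis, $\partial_\phi\hat\varphi=e_3\times\hat\varphi$. Hence, along any curve in the $(\rho,z)$ half-plane with parameter $l$,
\begin{equation}
\hat\varphi\cdot(\partial_l\hat\varphi\times\partial_\phi\hat\varphi)=-\partial_l\hat\varphi^3 .
\label{eq:density}
\end{equation}
Take a curve that avoids the zeros and runs from the axis point $z_2$ to a lower axis point $z_1$. The charge enclosed by its surface of revolution is
\begin{equation}
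-\frac1{4\pi}\int dl\,d\phi\;\partial_l\hat\varphi^3=\frac{\epsilon(z_2)-\epsilon(z_1)}{2}.
\label{eq:degree}
\end{equation}
This holds whatever is inside the surface, including rings of zeros. Closing a horizontal plane with a large hemisphere, we get
\begin{equation}
Q(z,t)=\tfrac12\,[1-\epsilon(z,t)],
\label{eq:Q}
\end{equation}
which is the first half of \eqref{eq:rule}.

The flux is that of the 't Hooft tensor~\cite{tHP,AFG},
\begin{equation*}
F_{ij}=\partial_i(\hat\varphi\cdot W_j)-\partial_j(\hat\varphi\cdot W_i)
-\tfrac1g\,\hat\varphi\cdot(\partial_i\hat\varphi\times\partial_j\hat\varphi).
\end{equation*}
Define $\Xi=e_3+gW_\phi$. Equations \eqref{eq:sym} and \eqref{eq:density} give
\begin{equation}
\begin{gathered}
gF_{\rho\phi}=\partial_\rho(\hat\varphi\cdot\Xi),\\
D_\phi\varphi=\Xi\times\varphi,\qquad
D_\phi\psi=\tfrac i2(1-\sigma\cdot\Xi)\psi .
\end{gathered}
\end{equation}
On the axis $W_\phi=0$, so $\hat\varphi\cdot\Xi=\epsilon$. At large $\rho$, the vanishing of $D_\phi\varphi$ makes $\Xi$ parallel to $\hat\varphi$. The vanishing of $D_\phi\psi$, with \eqref{eq:align}, then gives $\hat\varphi\cdot\Xi\to1$. Thus $\mathcal F=(2\pi/g)(1-\epsilon)$, and \eqref{eq:rule} is proved.

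Neither the energy nor the ratio $v/\eta$ has entered. The solution of Ref.~\cite{MV}, in which the flux changes sign at each encounter, is therefore not the limit of any head-on solutions of the field theory. An Abelian description misses this because it allows any integer flux. In the full theory the flux is fixed by the sign of $\varphi^3$ on the axis, and the two signs are already taken by the vacuum and by the initial string.

The rule extends to any compact gauge group broken to its maximal torus by an adjoint field. Let $\varphi(\Rot_\alpha x)=e^{i\alpha H}\varphi(x)e^{-i\alpha H}$. Along the curve used above, choose a continuous $U(l)$ such that $U^{-1}\varphi U$ lies in a fixed open Weyl chamber. At the end points $z_j$ the field commutes with $H$, so $H_j=U^{-1}HU|_{z_j}$ is in the Cartan subalgebra. The transformation $e^{i\phi H}U(l)e^{-i\phi H_j}$ diagonalizes $\varphi$ and is regular at $z_j$. The two gauges differ by $e^{i\phi(H_2-H_1)}$, so the enclosed charge vector is $q=H_2-H_1$.

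Now send $z_2\to\infty$, where $H_2$ has a fixed value $H_\infty$. Since $H_1$ is conjugate to $H_\infty$, the two have the same length, which means
\begin{equation}
2\,H_\infty\cdot q=|q|^2 .
\end{equation}
A non-zero $q$ and its opposite cannot both satisfy this equation.

\section{Collisions without symmetry}
\label{sec:nosym}
A realistic segment carries fluctuations and is never exactly symmetric. We now show that an obstruction remains.

Consider any family of histories $\varphi(t,x;\bm b)$ labelled by a horizontal impact vector $\bm b$. The parameters fill the solid cylinder
\begin{equation}
\mathcal C=\{0\le t\le T,\ |\bm b|\le b_{\rm max}\}.
\end{equation}
We assume that $\varphi$ is continuous in all its arguments and has no zeros outside a fixed ball. We say that a configuration is a \emph{pair along the unit vector} $n$ if some plane with normal $n$ is free of zeros, with charge $+1$ on the side to which $n$ points and $-1$ on the other. For two separated cores, $n$ can be taken along the line from the anti-monopole to the monopole.

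Suppose that the initial states are pairs with $n\cdot e_3>0$. Suppose also that at $|\bm b|=b_{\rm max}$ the cores miss each other, remaining a pair with $n\cdot\bm b>0$ for $0\le t\le T$. In both cases the planes are to vary continuously.

\emph{If these planes can be continued so that the state at time $T$ is a pair for every $\bm b$, then $n(T,\bm b)=e_3$ for some $\bm b$.} In other words, either the final states are not all pairs, or one of them has the original polarity. Passage at all impact parameters is impossible.

Assume the contrary. Then $n$ is a continuous map from the sphere $\partial\mathcal C$ to $S^2$ that takes the value $e_3$ only on the disc $t=0$. On that disc $n=e_3$ precisely where the horizontal part of $n$ vanishes. This horizontal part winds once along the rim, because $n\cdot\bm b>0$ there. Hence
\begin{equation}
\deg n=\pm1 .
\label{eq:degn}
\end{equation}

We next show that $\deg n=0$. Since $\mathcal C$ is contractible and the total charge is zero, the map $\hat\varphi$ from (large sphere)$\times\mathcal C$ to $S^2$ is homotopic to a constant. We may therefore redefine $\varphi$ outside that sphere, without creating zeros, so that far away it equals one fixed vector for all $(t,\bm b)$.

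Add a point at infinity to each separating plane. The resulting spheres, one for each point of $\partial\mathcal C$, form a closed four-manifold $X$ on which $\hat\varphi$ is defined. The second homology of $X$ is generated by a fibre $\Sigma_f$ and by the section $\Sigma_\infty$ of points at infinity. The planes form the pull-back of the tangent bundle of $S^2$ by $n$, whose Euler number is $2\deg n$. The intersection numbers are therefore
\begin{equation}
\Sigma_f^2=0,\quad \Sigma_f\cdot\Sigma_\infty=1,\quad \Sigma_\infty^2=-2\deg n .
\end{equation}

Let $\omega$ be the pull-back by $\hat\varphi$ of the unit area class of $S^2$. Its integral over $\Sigma_f$ is $\pm1$, because each plane separates unit charges. Its integral over $\Sigma_\infty$ is zero, because $\hat\varphi$ is constant there. So $\omega$ is Poincar\'e dual to $\pm[\Sigma_\infty+2(\deg n)\Sigma_f]$, and
\begin{equation}
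\int_X\omega\wedge\omega=2\deg n .
\end{equation}
The left side vanishes, since $\omega$ is pulled back from a two-dimensional space. This contradicts \eqref{eq:degn} and completes the proof.

The argument does not say how large the set of exceptional impact parameters is. For that we need the dynamics.

\section{Ultra-relativistic monopole/anti-monopole system}
\label{sec:fast}
We now turn to the regime left open in Ref.~\cite{DVZ}, in which the string is much wider than the monopoles. The string is then a weak perturbation inside the cores, and we describe the incoming monopoles by the boosted solution \eqref{eq:hedgehog}. In this section $g=\eta=1$.

We first bring the static monopole to the gauge $W_z=0$, leaving it unchanged at $z\to-\infty$. Denote the rest-frame height by $\zeta$, so that $r^2=\rho^2+\zeta^2$. Along a vertical line $W_z=(1-k)\rho\,e_\phi/r^2$ has a fixed direction. The gauge transformation is thus a rotation about $e_\phi$, and $\varphi$ stays in the plane of $e_\rho$ and $e_3$. Using $D_z\hat x=k\,\partial_z\hat x$, we find
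\begin{equation}
\begin{split}
\varphi_M(\zeta,\bm x_\perp)&=h(r)\,(\sin\vartheta\,e_\rho-\cos\vartheta\,e_3),\\
\vartheta(\zeta,\rho)&=\int_{-\infty}^{\zeta}\frac{\rho\,k(r')}{r'^2}\,d\zeta' .
\end{split}
\label{eq:axial}
\end{equation}
Far below the monopole $\varphi_M\to-e_3$ and the gauge field vanishes. Far above it $\varphi_M$ tends to
\begin{equation}
\begin{split}
N(\bm x_\perp)&=\sin\Theta\,e_\rho-\cos\Theta\,e_3,\\
\Theta(\rho)&=\int_{-\pi/2}^{\pi/2}k\Big(\frac{\rho}{\cos\alpha}\Big)\,d\alpha .
\end{split}
\label{eq:N}
\end{equation}
The angle $\Theta$ decreases strictly from $\pi$ to $0$, so $N$ maps the plane onto the sphere with degree one. We define $\rho_*$ as the unique solution of
\begin{equation}
\Theta(\rho_*)=\pi/3 .
\label{eq:rhostar}
\end{equation}

The anti-monopole is the mirror image of \eqref{eq:axial}, rotated in isospace by the twist $\gamma$. Let the two approach with speed $\beta$, Lorentz factor $\Gamma$ and impact vector $\bm b$, and meet at $t=0$. At $t=-t_0$ we take the field and its time derivative from
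\begin{equation}
\begin{split}
\varphi_{\rm sup}={}&\varphi_M\big(\Gamma(\beta t+z),\bm x_\perp-\tfrac{\bm b}{2}\big)\\
&+\Rot_\gamma\varphi_M\big(\Gamma(\beta t-z),\bm x_\perp+\tfrac{\bm b}{2}\big)+e_3 .
\end{split}
\label{eq:sup}
\end{equation}
The transverse gauge fields are added in the same way, without the constant term, and the longitudinal electric field is obtained from Gauss' law. The doublet data are arbitrary, provided they obey the bound \eqref{eq:K} uniformly in $\Gamma$. For fixed $t_0$ and large $\Gamma$, the initial distance is much larger than the contracted thickness of the cores.

We work in the cylinder $\rho\le R$, $|z|\le\frac12$, and $Q$ now denotes the charge in its upper half. The radius is chosen so large that $|\varphi_M+e_3|<\frac14$ for all $\zeta$ whenever $|\bm x_\perp|\ge R-|\bm b|/2$. In Appendix~\ref{app} we prove that for small $t_0$ the exact solution, in the Lorenz gauge, satisfies
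\begin{equation}
|\varphi-\varphi_{\rm sup}|\le C\,(t_0+\Gamma^{-1}),\qquad |t|\le t_0,
\label{eq:error}
\end{equation}
in this cylinder. The constant $C$ is independent of $\Gamma$ and $t_0$.

The outcome is as follows. \emph{Fix $\gamma$ and $\bm b$ with $|\bm b|\neq b_c$, where}
\begin{equation}
b_c=2\rho_*\,|\cos(\gamma/2)| .
\label{eq:bc}
\end{equation}
\emph{There is a $t_0>0$, independent of $\Gamma$, such that for each $0<t\le t_0$ and all sufficiently large $\Gamma$,}
\begin{equation}
Q=\begin{cases}\ \ 0, & |\bm b|<b_c,\\ -1, & |\bm b|>b_c .\end{cases}
\label{eq:outcome}
\end{equation}
\emph{If moreover $|\gamma|\le\pi/2$ and $|\bm b|<\rho_*$, then $\varphi$ has no zeros left in the cylinder.}

To derive this, let $N_1=N(\bm x_\perp-\bm b/2)$ and $N_2=\Rot_\gamma N(\bm x_\perp+\bm b/2)$. Fix $0<t<\frac12$ and let $\Gamma\to\infty$. On the top face of the cylinder $\varphi_{\rm sup}$ tends to $N_1$. On the side it stays within $\frac12$ of $-e_3$. On the plane $z=0$ it tends to
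\begin{equation}
\varphi_{\rm out}=N_1+N_2+e_3 .
\label{eq:out}
\end{equation}
If $\varphi_{\rm out}$ has no zeros, then $|\varphi_{\rm sup}|$ is bounded away from zero on the boundary of the upper half. For small $t_0$ and large $\Gamma$ the error \eqref{eq:error} cannot change the degree, and
\begin{equation}
Q=1-\deg\hat\varphi_{\rm out}.
\end{equation}

It remains to locate the zeros of \eqref{eq:out}. Let $(\rho_j,\phi_j)$ be polar coordinates about the two centers. Two unit vectors add up to $-e_3$ exactly when each makes an angle $\pi/3$ with $-e_3$ and their horizontal parts point in opposite directions. The first condition is $\rho_1=\rho_2=\rho_*$. The second is $e^{i(\phi_2+\gamma)}=-e^{i\phi_1}$. Writing $\bm b$ as the complex number $\rho_2e^{i\phi_2}-\rho_1e^{i\phi_1}$, the second condition gives
\begin{equation}
|\bm b|=|\rho_2+\rho_1e^{i\gamma}| .
\label{eq:geom}
\end{equation}
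Therefore $\varphi_{\rm out}$ has a zero if and only if $|\bm b|=b_c$, and its degree is constant on either side of this value.

For $|\bm b|\to\infty$ the map consists of two separate lumps of degree one, so $Q=-1$. For $\bm b=0$ it is axially symmetric, equals $3e_3$ at the origin and tends to $-e_3$ at infinity. By \eqref{eq:density} its degree is one, so $Q=0$. This proves \eqref{eq:outcome}.

For the last statement consider $z\ge0$, the other half being analogous. There $\varphi_{\rm sup}$ is uniformly close to $N_1+e_3+\Rot_\gamma\varphi_M$, with the last term evaluated at some $\zeta\in[-\infty,\infty]$. Since $|\varphi_M|\le1$, a zero requires
\begin{equation}
|N_1+e_3|=2\sin\tfrac12\Theta(\rho_1)\le1,
\end{equation}
that is, $\rho_1\ge\rho_*$. The horizontal part of $N_1$ is then non-zero and must be cancelled, so \eqref{eq:geom} holds again. For $\cos\gamma\ge0$ this implies $|\bm b|\ge\rho_1\ge\rho_*$. For smaller $|\bm b|$ the sum is bounded away from zero by compactness, and \eqref{eq:error} extends this to the exact solution.

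The cross section for unwinding at the crossing of the cores is thus
\begin{equation}
\sigma_{\rm unw}=\pi b_c^2=4\pi\rho_*^2\cos^2(\gamma/2),\qquad \Gamma\to\infty,
\label{eq:sigma}
\end{equation}
and its average over the twist is $2\pi\rho_*^2$.

For $\lambda=0$, expanding $1/\sinh r$ in exponentials gives
\begin{equation}
\Theta(\rho)=4\rho\sum_{j=0}^\infty K_0\big((2j+1)\rho\big).
\end{equation}
Tabulated values of $K_0$ yield $\Theta(1.8)\simeq1.068$ and $\Theta(1.9)\simeq0.993$, to be compared with $\pi/3\simeq1.047$. Restoring units,
\begin{equation}
\rho_*\simeq\frac{1.83}{m_W},\qquad
\sigma_{\rm unw}\simeq\frac{42}{m_W^2}\cos^2(\gamma/2).
\end{equation}

At $\bm b=0$ the charges unwind for every twist except $\gamma=\pi$. The same exception was found numerically, at moderate velocities, in Ref.~\cite{DVZ}.

Equation \eqref{eq:outcome} describes the pair after the cores have crossed and separated by arbitrarily many times their thickness. It does not determine the state at late times. In particular, the value $3e_3$ left on the axis is far from the vacuum, and its later oscillation could re-create a pair. In a head-on collision, Eq.~\eqref{eq:rule} guarantees that any such pair has the original polarity.

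\section{Differences between confined quarks and monopoles}
The entropy estimate of Ref.~\cite{DVZ} depends on the length of the final string but not on its polarity. The field equations treat the two polarities differently. Passage would be absent from a head-on simulation whatever the entropy of the reversed string.

Nor does the overlap of the cores suffice to unwind them. By \eqref{eq:bc}, fast monopoles with twist close enough to $\pi$ emerge from the crossing with their charges at any given $\bm b\neq0$, however small.

Both effects come from the winding of the Higgs triplet, and our derivations have no counterpart for heavy quarks. The absence of passage for monopoles is therefore not by itself evidence for its absence in QCD. The entropy argument may still be relevant for quarks, and for the monopole bounce, which the selection rule allows.

\section{Sphaleron}
For $\gamma=\pi$, the pair of Ref.~\cite{DVZ} settled into a sphaleron-like state and eventually annihilated. The decay was believed to be of numerical origin (see also~\cite{Vachaspati,Slingshot}). This can be confirmed using the familiar parity of the sphaleron~\cite{KM}.

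At this twist Eq.~\eqref{eq:ansatz} becomes
\begin{equation}
\psi\propto\Big(\cos\tfrac{\theta+\bar\theta}{2},\ e^{i\phi}\sin\tfrac{\theta+\bar\theta}{2}\Big)^t .
\end{equation}
The reflection $z\to-z$ about the midpoint sends $\theta+\bar\theta$ to $2\pi-\theta-\bar\theta$. It therefore acts on the data as the constant transformation $\psi\to-\sigma^3\psi$, $\varphi\to\Rot_\pi\varphi$, and this relation is preserved in time.

On the plane $z=0$ it follows that the upper component of $\psi$ vanishes and that $\varphi$ is parallel to $e_3$. At the origin the lower component of $\psi$ vanishes as well, by \eqref{eq:sym}. Far out on the plane, Eq.~\eqref{eq:align} gives $\hat\varphi=-e_3$. Now follow the axis from $z=+\infty$ to the origin and continue radially outwards. Along this path $\varphi$ stays parallel to $e_3$ and changes sign, so it has a zero.

Thus both scalars have zeros at all times, and the exact solution cannot relax to the vacuum. The zeros of $\varphi$ need not stay on the axis: for $\bm b=0$ and $\gamma=\pi$, Eq.~\eqref{eq:out} gives $\varphi_{\rm out}=(1-2\cos\Theta)e_3$, which vanishes on the ring $\rho=\rho_*$.

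\section{Conclusion and outlook}
We have shown that a monopole and an anti-monopole colliding head-on cannot stretch a string of reversed polarity. This is an exact property of the classical theory, valid for all couplings and energies. When the symmetry is spoiled, passage still fails for some impact parameter.

At large Lorentz factor we obtained the critical impact parameter \eqref{eq:bc} and the cross section \eqref{eq:sigma}. For the first stage of the collision, this establishes the geometric scaling anticipated in Ref.~\cite{DVZ} and fixes its coefficient and its dependence on the twist. The relevant length is $m_W^{-1}$, which for hierarchical scales is much smaller than the string width. Head-on simulations should therefore not be taken as typical of that regime.

We have not excluded a bounce, nor followed off-axis collisions to late times. Equation \eqref{eq:out}, with the corresponding gauge field, provides initial conditions for that problem which no longer contain $\Gamma$. Evolving them would turn \eqref{eq:sigma} into an annihilation cross section for use in GW predictions.

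\appendix
\section{Error estimate}
\label{app}
\subsection{A uniform bound}
Collect the real components of $\varphi$, $\psi$ and $W_\mu$ in a vector $u$. In the Lorenz gauge the field equations read
\begin{equation}
(\partial_t^2-\partial_z^2)u=J\equiv\partial_i\partial_iu+B(u,\partial u)+P(u),
\label{eq:wave}
\end{equation}
where $i=1,2$, $B$ is bilinear and $P$ is a cubic polynomial. The gauge condition and Gauss' law propagate if they hold initially.

Let $|f|_s$ be the supremum of a function that is holomorphic in $\bm x_\perp$ on the complex $s$-neighbourhood of the disc $\rho\le R+1$. Cauchy's inequality gives $|\partial_if|_{s'}\le|f|_s/(s-s')$. Suppose that smooth data satisfy, for some $s_0>0$,
\begin{equation}
\sup_{|z|\le2}|u|_{s_0}+\int_{-2}^{2}\big(|\partial_tu|_{s_0}+|\partial_zu|_{s_0}\big)dz\le K .
\label{eq:K}
\end{equation}
This condition is insensitive to Lorentz contraction. Let $u_0$ solve $(\partial_t^2-\partial_z^2)u_0=0$ with the same data. We claim that after a time $\Delta t\le t_1$,
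\begin{equation}
|u-u_0|\le C_0\,\Delta t\qquad(\rho\le R,\ |z|\le\tfrac12),
\label{eq:lemma}
\end{equation}
where $t_1\in(0,\frac12]$ and $C_0$ depend only on $K$, $s_0$ and the couplings.

We use Nishida's form of the Cauchy-Kovalevskaya theorem~\cite{Nishida}. Let $X_s$, $0<s\le s_1$, be nested Banach spaces with $\|\cdot\|_{s'}\le\|\cdot\|_s$ for $s'<s$. For all such $s',s$, let $G(t,Y)$ be continuous from $\{|t|<1,\ \|Y-Y_0\|_s<1\}$ to $X_{s'}$, with
\begin{equation}
\begin{split}
\|G(t,Y)-G(t,Y')\|_{s'}&\le\frac{C_1\|Y-Y'\|_s}{s-s'},\\
\|G(t,Y_0)\|_s&\le\frac{C_2}{s_1-s}.
\end{split}
\label{eq:nishida}
\end{equation}
Then $\dot Y=G$, $Y(0)=Y_0$, has a unique solution with $\|Y-Y_0\|_s<1$ for $|t|<a(s_1-s)$. The constant $a>0$ depends only on $C_1$, $C_2$ and $s_1$.

To apply it, measure $t$ from the initial slice. Multiply the data and $J$ by a smooth cutoff $\chi(z)$, equal to one for $|z|\le1$ and to zero for $|z|\ge2$. Take as unknowns $Y=(p_+,p_-,q_i)$, standing for $p_\pm=(\partial_t\pm\partial_z)u$ and $q_i=\partial_iu$, with norm $\|Y\|_s=\int|Y|_s\,dz$. Equation \eqref{eq:wave} becomes
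\begin{equation}
\begin{gathered}
(\partial_t\mp\partial_z)p_\pm=\chi J,\qquad
\partial_tq_i=\tfrac12\partial_i(p_++p_-),\\
u=\tfrac12\int_{-\infty}^z(p_+-p_-)\,dz' ,
\end{gathered}
\label{eq:system}
\end{equation}
with $J=\partial_iq_i+B+P$. Conversely, these equations imply $\partial_tu=\frac12(p_++p_-)$ and preserve $q_i=\partial_iu$, so they give back \eqref{eq:wave} where $\chi=1$.

The last line of \eqref{eq:system} bounds $\sup_z|u|_s$ by $\|Y\|_s$. Thus $B$ is a product of a bounded and an integrable factor, and $\chi P$ is integrable. Both are Lipschitz in $Y$ on bounded sets. The remaining terms are linear and contain one transverse derivative, which Cauchy's inequality controls. The terms $\mp\partial_z$ are removed by passing to $p_\pm(t,z\mp t)$, since translations preserve the norm and act continuously. Hence \eqref{eq:nishida} holds with $s_1=s_0/2$, and with constants fixed by $K$, $s_0$ and the couplings.

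We obtain a solution bounded in $\|\cdot\|_{s_0/4}$ up to a time $t_1$, and therefore a bound $\|\chi J\|_{s_0/8}\le2C_0$. D'Alembert's formula gives
\begin{equation}
|u-u_0|\le\frac12\int_0^{\Delta t}\!dt'\int dz\,|\chi J|\le C_0\,\Delta t .
\end{equation}

Finally, $u$ and its transverse derivatives are bounded. The equations for $p_\pm$ are then linear transport equations with bounded coefficients and sources, so $p_\pm$ are bounded for smooth data. The solution is thus Lipschitz, and the standard local energy estimate identifies it with the smooth solution in the domain of dependence of $\rho\le R+1$, $|z|\le1$. This proves \eqref{eq:lemma}.

\subsection{Monopole data}
We check that the data of Sec.~\ref{sec:fast} satisfy \eqref{eq:K} uniformly in $\Gamma$ and $t_0$.

The fields \eqref{eq:hedgehog} are real analytic~\cite{JT}, so only large $|\zeta|$ needs attention. There, for complex $\bm x_\perp$ in our neighbourhood, $|{\rm Im}\,r|\le s_0$. For $\lambda>0$ and $r\ge1$, the vector $y=(h-1,h',k,k')$ solves an analytic system of ordinary differential equations with bounded coefficients, of which $y=0$ is a solution. Integrating in the imaginary direction extends $y$ to a strip of fixed width, with $|y(r)|\le{\rm const}\,|y({\rm Re}\,r)|$. For $\lambda=0$ the profiles are explicit.

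In both cases $W_z$, $D_z\varphi$ and $W_{zi}$ are $O(\zeta^{-2})$ in the norm $|\cdot|_{s_0}$, for small $s_0$. The Wilson line leading to the gauge $W_z=0$ is then bounded and holomorphic. In that gauge $\partial_\zeta\varphi=D_z\varphi$ and $\partial_\zeta W_i=W_{zi}$, so both derivatives are integrable and both fields are bounded. The substitution $\zeta=\Gamma(\beta t\pm z)$ leaves the integral of $|\partial_zu|_{s_0}$ unchanged, and for each boosted profile $|\partial_tu|=\beta|\partial_zu|$.

Initially $W_t=W_z=0$. The gauge condition fixes $\partial_tW_t=\partial_iW_i$. Gauss' law expresses $\partial_z(\partial_tW_z)$ as a sum of terms of the form $\partial_i\partial_tW_i$ and $u\,\partial_tu$, involving only $\varphi$, $\psi$ and $W_i$. We integrate it from $z=0$, where we set $\partial_tW_z=0$. After decreasing $s_0$, both time derivatives are uniformly bounded, and \eqref{eq:K} follows.

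It remains to compare $u_0$ with \eqref{eq:sup}. For data taken from $f(\Gamma(z+\beta t))$ at $t=-t_0$, write $f_0(z)=f(\Gamma(z-\beta t_0))$. The free solution is
\begin{equation}
\tfrac{1+\beta}{2}f_0(z+\Delta t)+\tfrac{1-\beta}{2}f_0(z-\Delta t),
\end{equation}
while the boosted profile is $f_0(z+\beta\Delta t)$. Since $f$ and $f'$ are bounded and $1-\beta\le\Gamma^{-2}$, the two differ by $O(\Gamma^{-1})$. The same holds for the anti-monopole. Together with \eqref{eq:lemma} for $\Delta t\le2t_0\le t_1$, this gives \eqref{eq:error}.

A change of the data of size $\delta$ in the norm \eqref{eq:K} changes $u_0$ by at most $\delta$. For fixed $|\bm b|\neq b_c$, the outcome \eqref{eq:outcome} is therefore stable under small deformations of the incoming cores.

\begin{thebibliography}{99}
\bibitem{LP} P.~Langacker and S.-Y.~Pi, Phys. Rev. Lett. \textbf{45}, 1 (1980).
\bibitem{Vilenkin} A.~Vilenkin, Nucl. Phys. B \textbf{196}, 240 (1982).
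\bibitem{MV} X.~Martin and A.~Vilenkin, Phys. Rev. D \textbf{55}, 6054 (1997).
\bibitem{LSS} L.~Leblond, B.~Shlaer and X.~Siemens, Phys. Rev. D \textbf{79}, 123519 (2009).
\bibitem{DVZ} G.~Dvali, J.~Valbuena-Berm\'udez and M.~Zantedeschi, ``Dynamics of Confined Monopoles and Similarities with Confined Quarks,'' arXiv:2210.14947.
\bibitem{Vachaspati} T.~Vachaspati, Phys. Rev. D \textbf{93}, 045008 (2016), arXiv:1511.05095.
\bibitem{PV} T.~Patel and T.~Vachaspati, ``Annihilation of electroweak dumbbells,'' arXiv:2311.00026.
\bibitem{Chitose} A.~Chitose, M.~Ibe, S.~Neda and S.~Shirai, ``Do Cosmic String Segments Emit Gravitational Waves?,'' arXiv:2507.12386.
\bibitem{AS} D.~Hashemi Asl and K.~Schmitz, ``New gravitational-wave templates for metastable cosmic strings: Loop breaking versus network collapse,'' arXiv:2604.28097.
\bibitem{HO} P.~Houston and L.~O'Raifeartaigh, Phys. Lett. B \textbf{93}, 151 (1980).
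\bibitem{KKS} B.~Kleihaus, J.~Kunz and Ya.~Shnir, ``Monopole-Antimonopole Chains and Vortex Rings,'' arXiv:hep-th/0405169.
\bibitem{Taubes} C.~H.~Taubes, Commun. Math. Phys. \textbf{86}, 257 (1982).
\bibitem{GHLY} J.~T.~Giblin, L.~Hui, E.~A.~Lim and I-S.~Yang, Phys. Rev. D \textbf{82}, 045019 (2010); R.~Easther, J.~T.~Giblin, L.~Hui and E.~A.~Lim, Phys. Rev. D \textbf{80}, 123519 (2009).
\bibitem{ALY} M.~A.~Amin, E.~A.~Lim and I-S.~Yang, ``A scattering theory of ultrarelativistic solitons,'' arXiv:1308.0606.
\bibitem{KMW} A.~Kovner, L.~McLerran and H.~Weigert, Phys. Rev. D \textbf{52}, 6231 (1995).
\bibitem{tHP} G.~'t~Hooft, Nucl. Phys. B \textbf{79}, 276 (1974); A.~M.~Polyakov, JETP Lett. \textbf{20}, 194 (1974).
\bibitem{JT} A.~Jaffe and C.~H.~Taubes, \emph{Vortices and Monopoles} (Birkh\"auser, 1980).
\bibitem{FOR} P.~Forg\'acs, N.~Obadia and S.~Reuillon, Phys. Rev. D \textbf{71}, 035002 (2005).
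\bibitem{PS} M.~K.~Prasad and C.~M.~Sommerfield, Phys. Rev. Lett. \textbf{35}, 760 (1975).
\bibitem{AFG} J.~Arafune, P.~G.~O.~Freund and C.~J.~Goebel, J. Math. Phys. \textbf{16}, 433 (1975).
\bibitem{Slingshot} M.~Bachmaier, G.~Dvali, J.~S.~Valbuena-Berm\'udez and M.~Zantedeschi, arXiv:2603.18512.
\bibitem{KM} F.~R.~Klinkhamer and N.~S.~Manton, Phys. Rev. D \textbf{30}, 2212 (1984).
\bibitem{Nishida} T.~Nishida, J. Diff. Geom. \textbf{12}, 629 (1977).
\end{thebibliography}
\end{document}
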